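\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newenvironment{algo}[1]{\par\medskip\hrule\medskip\noindent\textsc{#1}\begin{enumerate}}{\end{enumerate}\hrule\medskip}

\title{Exact simulation of Gaussian multiplicative chaos\\ in the whole subcritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Gaussian multiplicative chaos can be simulated with no discretization error and at finite mean cost, in every dimension $d$ and for every $\gamma^2<2d$. The covariance is any non-degenerate smooth perturbation of the logarithmic kernel. A first algorithm draws the Poisson points of one realization of the chaos up to intensity $\lambda$. Its mean cost $\lambda^{1+o(1)}$ has the optimal exponent. A second algorithm draws the mass of a set, or the joint masses of several separated sets. As examples we obtain exact samplers for the planar Liouville measure and for the Euclidean field with exponential interaction, for all $\gamma<2$.
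\end{abstract}

\noindent\textbf{Keywords:} Exact simulation; Gaussian multiplicative chaos; Cox process; Liouville measure; Bernoulli factory.

\section{Introduction}
\subsection{Presentation}

The class of continuous models that can be sampled without discretization error has grown steadily over the last twenty years. Rejection algorithms for one-dimensional diffusions were given in \cite{BR,BPR}. Multivariate diffusions were reached in \cite{BZ} with infinite mean cost, and recently in \cite{BJL} with finite mean cost. Cox processes whose intensity is a function of a diffusion are sampled by thinning in \cite{GLR}. For some laws defined by branching fixed-point equations we mention \cite{DFN,DN}, whose algorithms halt almost surely but come without a finite bound on the mean cost.

Gaussian multiplicative chaos, introduced by Kahane \cite{Ka}, is the random measure
\begin{equation}\label{chaos}
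M(dx)=\exp\Big(\gamma X(x)-\frac{\gamma^2}{2}\E X(x)^2\Big)dx,\qquad 0<\gamma^2<2d,
\end{equation}
where $X$ is a Gaussian field with logarithmic correlations. It appears in turbulence (see \cite{RV}), finance \cite{BM}, quantum field theory \cite{HK} and Liouville quantum gravity \cite{DS}. In some integrable cases the law of the total mass is explicit \cite{Re,RZ}. Otherwise, simulations replace $X$ by a lattice field or a truncated series. To our knowledge, it was not known for any $\gamma>0$ whether this cutoff can be avoided.

The methods above do not apply to \eqref{chaos}. The measure $M$ is singular, so there is no bounded intensity to thin. Resolving the scale $2^{-n}$ everywhere costs $2^{dn}$ operations, while the usual bounds on the error are of order $2^{-cn}$, with $c\to0$ as $\gamma^2\to2d$. For $\gamma^2\ge d$ the total mass does not even have a variance.

In this paper we remove the cutoff for all $\gamma^2<2d$. We draw as many points as desired from one realization of $M$, jointly with finitely many coordinates of $X$ (Theorem \ref{t1}). We also draw the integrals of $M$ against nonnegative functions with separated supports (Theorem \ref{t2}).

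The main idea is the following. We switch on the scales of $X$ one box at a time, and we update a Poisson process along the way. The update is designed so that a box without points never acquires one. Hence only the boxes above the current points have to be visited. Each point carries its own size-biased version of the finer scales, and this lets us certify after finitely many steps that the configuration is final. We then convert Poisson points into an exact mass. This conversion needs a lower bound on the mass that holds with certainty, and we check that bound after the computation.

The joint masses of sets that touch, and the critical case $\gamma^2=2d$, are not covered. We return to them in the last section.

\subsection{Organisation of the paper}

Section \ref{s2} contains the assumptions, the results and the tools that we borrow. In Section \ref{s3} we compare $M$ with a discrete cascade. Section \ref{s4} gives the algorithm for the points, and Section \ref{s5} the algorithm for the masses. Examples follow in Section \ref{s6}, and open questions in Section \ref{s7}.

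\section{Exposition of the problem}\label{s2}
\subsection{Assumptions and results}

Let $D=[0,1)^d$ and let $U$ be an open neighbourhood of $\overline D$. We assume throughout that $0<\gamma<\sqrt{2d}$ and that $X$ is a centred Gaussian field on $U$ such that:
\begin{list}{--}{}
\item its covariance is $K(x,y)=-\log|x-y|+g(x,y)$, with $g\in C^\infty(U\times U)$;
\item it is non-degenerate, in the sense that for some $c>0$
\begin{equation}\label{nondeg}
\langle f,Kf\rangle\ge c\|f\|_{H^{-d/2}(\R^d)}^2,\qquad f\in C_c^\infty(U).
\end{equation}
\end{list}
Let $M$ be the chaos \eqref{chaos} on $D$. Given $X$, let $\eta$ be a Poisson process on $D\times(0,\infty)$ with intensity $M(dx)du$. We call $u$ the \emph{date} of the point $(x,u)$. Given $M$, the positions listed by date are independent with law $M/M(D)$. The whole process $\eta$ determines $M$.

We fix a finite, possibly empty, family $\varphi=(\varphi_i)$ in $C_c^\infty((0,1)^d)$, orthonormal for $K$. Thus $X(\varphi)$ is a standard Gaussian vector.

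We use the real-number model of \cite{De}. Arithmetic, comparisons, integer parts, memory accesses and uniform draws have unit cost. So do evaluations of the elementary functions, of the Gaussian distribution function and its inverse, and of the data $g,\varphi_i,K\varphi_i,f_j$. We also allow two special functions, given by explicit integrals that depend only on $d$ (see Lemma \ref{series}). The algorithms use finitely many constants that depend on the data.

\begin{thm}\label{t1}
There is an algorithm that returns $X(\varphi)$ and then, for $\lambda=1,2,4,\dots$, the points of $\eta$ with date at most $\lambda$, with exactly the right joint law. For some $p'>1$, its total cost up to stage $\lambda$ has finite $L^{p'}$ norm, and this norm is $\lambda^{1+o(1)}$.
\end{thm}

The exponent cannot be lowered, since $\lambda$ points are returned on average.

\begin{thm}\label{t2}
Let $f_1,\dots,f_m:D\to[0,1]$ be measurable, each bounded below by a positive constant on some cube. If $m\ge2$, suppose that their supports lie at positive distances from each other. Then $(M(f_1),\dots,M(f_m))$ can be sampled exactly at finite mean cost.
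\end{thm}

\subsection{Some recalls}

\subsubsection{Multiplicative chaos}
Suppose that $X$ is a sum of independent continuous centred Gaussian fields, with partial sums $X_n$. Then $M$ is the almost sure weak limit of $\exp(\gamma X_n-\frac{\gamma^2}2\E X_n^2)dx$, and its law depends only on $K$ and $\gamma$ \cite{Be,Sh}. Adding a continuous function $v$ to $X$, without changing the normalization, multiplies $M$ by $e^{\gamma v}$.

\subsubsection{Bernoulli factories}
A $P$-coin is a Bernoulli variable whose parameter $P$ may be unknown. We use two results.
\begin{list}{--}{}
\item If $P\le\frac12-\delta$ with $\delta>0$ known, a $2P$-coin can be produced from independent $P$-coins. The number of coins has exponential tails, uniformly in $P$ \cite[Theorem 1]{NP}. The other operations are polynomial in this number (see also \cite{LKPR}).
\item If $LP\le1-\delta$ with $L>1$ and $\delta>0$ known, an $LP$-coin can be produced with $O(L/\delta)$ coins and operations on average \cite{Hu}.
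\end{list}

\subsubsection{Rare events}
We often \emph{flag} the elements $i$ of a countable set independently, with probabilities $q_i\le1/2$. Suppose that $q_i$ is bounded by a multiple of a law that we can sample. Then the finite set of flags can be drawn by thinning, as the support of a Poisson process with intensity $-\log(1-q_i)$.

The next device goes back to \cite{EG,BS}. It is the basis of the record-breaker method of \cite{BCD}.

\begin{lem}\label{rare}
Let $P$ be a law, $B$ an event, and $\nu$ a law whose density $L=d\nu/dP$ is at least $1/q$ on $B$, with $q\le1/2$. With probability $q$, raise a flag, draw from $\nu$, and keep the result with probability $\1_B/(qL)$. If nothing is kept, draw from $P(\cdot\,|B^c)$. Then $P(B)\le q$, the result has law $P$, and it lies outside $B$ when there is no flag.
\end{lem}
\begin{proof}
The kept result has the sub-probability law $q\,\1_B(qL)^{-1}\nu=\1_BP$.
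\end{proof}

\section{Reduction to a discrete cascade}\label{s3}
\subsection{Notations}

The letters $c,C$ denote positive constants that depend only on the data.
\begin{list}{--}{}
\item For $n\ge1$ and $z_0\in\{0,1,2\}^d$, the cubes $2^{-n}(z+[0,3)^d)$, $z\in z_0+3\Z^d$, tile $\R^d$. Every dyadic cube of side $2^{-n}$ is the central cube of exactly one such tile.
\item We number these tilings $t=1,2,\dots$ by increasing $n$ and call them \emph{sweeps}. The scale of sweep $t$ is $a_t=2^{-\lceil t/3^d\rceil}$. With $\beta=3^{-d}d\log2$ we have $a_t^d\asymp e^{-\beta t}$.
\item The nonempty traces on $D$ of the tiles of sweep $t$ are its \emph{boxes}. They form a partition $\cP_t$, and $R_t(x)$ is the box containing $x$. We put $\cP_0=\{D\}$ and $a_0=1$. Boxes of different sweeps are regarded as distinct.
\item The \emph{parents} of $R\in\cP_t$ are the boxes of $\cP_{t-1}$ that meet it. Since $\sum_{i\ge s}a_i\le Ca_s$, a box has at most $C$ ancestors in each earlier sweep.
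\item We set $r=70d$.
\end{list}

\subsection{A local series for the field}

The first two steps of the following proof are a smooth variant of the decompositions in \cite{JSW,AJJ}.

\begin{lem}\label{series}
On $D$ we may write $X=\sum_{t\ge0}\sum_{R\in\cP_t}\sum_{j\ge1}\xi_{R,j}\psi_{R,j}$, with independent standard Gaussian variables $\xi_{R,j}$ and functions $\psi_{R,j}\in C^r(\overline D)$ that vanish on $D\setminus R$. For $R\in\cP_t$ and $|\alpha|\le r$,
\begin{equation}\label{psi}
|\psi_{R,j}|\le Cj^{-70},\qquad|\partial^\alpha\psi_{R,j}|\le Ca_t^{-|\alpha|},\qquad\Big|\int\psi_{R,j}\varphi_i\Big|\le Ca_t^{d+r}.
\end{equation}
For $n\ge1$, the sum of all the $\psi_{R,j}(x)^2$ of scale $2^{-n}$ is at most $\log2$. The values $\psi_{R,1}(x),\dots,\psi_{R,j}(x)$ can be computed in $O(j^3)$ operations.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\chi$ be smooth, radial, supported in the open unit ball, and orthogonal to polynomials of degree less than $r$, with $\int\chi^2=1$. For a dyadic cube $Q$ of side $2^{-n}$ put
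$$k_Q(x,y)=\int_{2^{-n-1}}^{2^{-n}}\int_Q\chi\Big(\frac{x-z}u\Big)\chi\Big(\frac{y-z}u\Big)\frac{dz\,du}{u^{d+1}}.$$
This covariance vanishes unless $x$ and $y$ are interior to the tile centred on $Q$. Its sum over all such $Q$ is $\kappa_n(x-y)$, where
$$\kappa_n(x)=\int_{2^{-n-1}}^{2^{-n}}(\chi*\chi)(x/u)\frac{du}u,\qquad\kappa_n(0)=\log2.$$
For $0\le n\le\infty$ set
$$A_n(x)=e^{-|x|^2}+\sum_{i\ge0}\min\big(1,2^{(2r+1)(n-i)}\big)\kappa_i(x).$$
For finite $n$ this function is $C^{2r}$. Up to a constant, $\sum_i\kappa_i(x)+\log|x|$ equals $\int_0^1(1-\chi*\chi(vx))dv/v$, which is smooth. Hence $G=K-A_\infty$ is a smooth kernel, where $A_n$ stands for $A_n(x-y)$. For every $n_0$,
\begin{equation}\label{dec}
K=(G+A_{n_0})+\sum_{n>n_0}\big(1-2^{(2r+1)(n_0-n)}\big)\sum_{Q\text{ of side }2^{-n}}k_Q.
\end{equation}
By scaling, all these kernels are computed from $g$ and from the two special functions $k_{[0,1)^d}$ and $A_\infty-A_0+\log|\cdot|$.

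\emph{Step 2.} We show that $G+A_{n_0}$ is a covariance on $\overline D$ for some $n_0$. The function $\widehat\chi$ is radial, analytic and nonzero, so $\widehat\kappa_0>0$ away from the origin. By scaling,
$$\widehat A_n\uparrow\widehat A_\infty\asymp(1+|\cdot|)^{-d},\qquad\widehat A_0\ge c(1+|\cdot|)^{-d-2r-1}.$$
Let $N=d+2r+1$. If the claim fails, there are $v_n\in C_c^\infty((0,1)^d)$ with $\|v_n\|_{H^{-N}}=1$ and $\langle v_n,(G+A_n)v_n\rangle<0$. The form $G$ is continuous for the $H^{-N}$ norm on distributions supported in $\overline D$. Therefore $\langle v_n,A_nv_n\rangle\le C$, and $(v_n)$ is bounded in $H^{-N/2}$.

By Rellich's theorem a subsequence converges in $H^{-N}$ to some $v\ne0$ supported in $\overline D$. The Fourier transforms then converge pointwise. Fatou's lemma gives $v\in H^{-d/2}$ and $\langle v,Kv\rangle\le0$. After mollification this contradicts \eqref{nondeg}.

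\emph{Step 3.} By \eqref{dec}, $X$ is a sum of independent fields $X_R$. The first term belongs to sweep $0$, and the sweeps of scales $2^{-1},\dots,2^{-n_0}$ carry the zero field. After rescaling the tile, the map $x\mapsto X_R(x)\in L^2(\P)$ is $C^r$, with uniform bounds.

List the dyadic points $z_1,z_2,\dots$ of the closed tile (of $\overline D$ for $t=0$) by level. Orthonormalize $X_R(z_1),X_R(z_2),\dots$ into $\xi_{R,1},\xi_{R,2},\dots$, using an independent variable when a pivot vanishes. Put $\psi_{R,j}(x)=\E[\xi_{R,j}X_R(x)]$. These values come from a Cholesky factorization.

The first $j-1$ points contain a grid of relative mesh $O(j^{-1/d})$. By local polynomial interpolation, $X_R(x)$ lies within $Cj^{-r/d}$ of the span of the first $j-1$ values. This gives the first bound in \eqref{psi}. The second follows from the Cauchy--Schwarz inequality. For the third, the vanishing moments give $|\int\chi((x-z)/u)\varphi_i(x)dx|\le Cu^{d+r}$, so that $\E X_R(\varphi_i)^2\le Ca_t^{2(d+r)}$. The bound by $\log2$ comes from $\kappa_n(0)=\log2$.
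\end{proof}

\subsection{The reference cascade}

For $R\in\cP_t$ put $b_{t,j}=(t+j)^{2/3}$. Let $\hat\xi_{R,j}$ be independent standard Gaussian variables conditioned on $[-b_{t,j},b_{t,j}]$. Independently, flag $(R,j)$ with the Gaussian probability of the complement of this interval. We realize $\xi_{R,j}$ as $\hat\xi_{R,j}$ when there is no flag. When there is one, we take an independent Gaussian variable conditioned on the complement.

Sweep $t$ has $O(e^{\beta t})$ boxes, and $b_{t,j}^2=(t+j)^{4/3}$. So the flagged variables are finite in number, they can be drawn at the outset, and
$$\Gamma=C_0\Big(1+\sum_{(R,j)\text{ flagged}}\big(|\xi_{R,j}|+t+j\big)\Big)$$
has all exponential moments. Here $C_0\ge1$ is a large constant.

For $t\ge1$ let $J_t=\lfloor t^{1/6}\rfloor$, and let $\delta_t$ be the largest power of $2$ not exceeding $(2t)^{-11}$. The \emph{pixels} of sweep $t$ are the dyadic cubes of side $\delta_ta_t$. Cut each $[-b_{t,j},b_{t,j}]$ into $1/\delta_t$ equal intervals. The \emph{label} $\ell_R$ of $R\in\cP_t$ records which intervals contain $\hat\xi_{R,1},\dots,\hat\xi_{R,J_t}$. For $x\in R$, let $\theta_j$ be the value of $\gamma\psi_{R,j}$ at the centre of the pixel of $x$, and define
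$$w_t(x)=\prod_{j\le J_t}\frac{\E[e^{\theta_j\hat\xi_{R,j}}\mid\ell_R]}{\E\,e^{\theta_j\hat\xi_{R,j}}},\qquad\rho_t=w_1\cdots w_t,\qquad w_0=\rho_0=1.$$

The labels are independent, and $\E w_t(x)=1$. A label of sweep $t$ takes $e^{o(t)}$ values, and a box has $O(t^{11d})$ pixels, on each of which $\rho_t$ is constant. All these quantities are explicit. The law of $\ell_R$ biased by $w_t(x)$ is easy to sample: it is the label of independent $\mathcal N(\theta_j,1)$ variables conditioned on $[-b_{t,j},b_{t,j}]$.

Fix $p\in(1,2)$ with $p\gamma^2<2d$, and define $\eps>0$ by $\beta-5\eps=\beta p\gamma^2/(2d)$.

\begin{lem}\label{casc}
For all values of the labels, and all $x,y$ in the same box of $\cP_t$,
\begin{equation}\label{osc}
|\log\rho_t(x)|\le Ct^2,\qquad\rho_t(y)\le e^{Ct^{5/6}}\rho_t(x).
\end{equation}
For $s\le t$ and $x\in D$,
\begin{equation}\label{mom}
\E\big(\rho_t(x)/\rho_s(x)\big)^p\le Ce^{(p-1)(\beta-5\eps)(t-s)}.
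\end{equation}
The masses $\int\rho_t$ are bounded in $L^p$, and $\rho_t\,dx$ converges to a measure $\widetilde M$. We have $M=e^H\widetilde M$, where
\begin{equation}\label{H}
H(x)=\sum_{t\ge0}\Big(\sum_{j\ge1}\big(\gamma\xi_{R,j}\psi_{R,j}(x)-\tfrac{\gamma^2}2\psi_{R,j}(x)^2\big)-\log w_t(x)\Big),\quad R=R_t(x),
\end{equation}
and $|H|\le\Gamma$.
\end{lem}

\begin{proof}
For bounded $\theta$ we have $\log\E e^{\theta\hat\xi_{R,j}}=\theta^2/2+O(e^{-b_{t,j}^2/4})$. Also $\theta_j=\gamma\psi_{R,j}(x)+O(\delta_t)$. Hence, with a deterministic error bound,
\begin{equation}\label{logw}
\log w_t(x)=\sum_{j\le J_t}\big(\gamma\hat\xi_{R,j}\psi_{R,j}(x)-\tfrac{\gamma^2}2\psi_{R,j}(x)^2\big)+O(t^{-10}).
\end{equation}
By \eqref{psi}, the same sum over $j>J_t$ is $O(t^{-10})$. So \eqref{H} converges uniformly, and $|H|\le\Gamma$ if $C_0$ is large.

The sum in \eqref{logw} is $O(t^{2/3})$. As a function on $D$ it has Lipschitz constant $O(t^{5/6}/a_t)$. Summing over the sweeps up to $t$ gives \eqref{osc}.

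By Jensen's inequality, the $j$-th factor of $w_t(x)$ has $p$-th moment at most
$$\exp\big(p(p-1)\theta_j^2/2+O(e^{-b_{t,j}^2/4})\big).$$
The $\theta_j^2$ of the sweeps in $(s,t]$ sum to at most $\gamma^23^{-d}(t-s)\log2+C$. This proves \eqref{mom}.

The variables $\Delta_R=\int_R(\rho_t-\rho_{t-1})$, listed sweep by sweep, are martingale differences. By \eqref{mom},
$$\sum_{R\in\cP_t}\E|\Delta_R|^p\le Ce^{-5(p-1)\eps t}.$$
The inequality $\E|\sum\Delta_R|^p\le2\sum\E|\Delta_R|^p$ of \cite{vBE} gives the $L^p$ bound. The limit $\widetilde M$ therefore has Lebesgue measure as its mean, and it charges no dyadic hyperplane.

Finally, the approximation of $M$ by the sweeps up to $t$ is $e^{H_t}\rho_t\,dx$, where $H_t$ is the partial sum in \eqref{H}. Each $H_t$ is continuous off finitely many dyadic hyperplanes, and $H_t\to H$ uniformly. So the limit is $e^H\widetilde M$.
\end{proof}

\section{Exact simulation of the points}\label{s4}

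We first simulate the Poisson process of $\widetilde M$. The top-down use of earliest dates recalls $A^*$ sampling \cite{MTM}, where the intensity is deterministic and bounded. The marks below are the size-biased spines of \cite{KP}.

\subsection{Updating one box}

Fix a box $R$ and a positive piecewise constant density $\rho$ on it, of mass $\bar\omega$. Let $\pi_\ell$ be the law of its label, $w_\ell$ the corresponding factor, and $\omega_\ell=\int_Rw_\ell\rho$. Our target $\mathbf Q$ is the law of a label $\ell\sim\pi$ together with a Poisson process of intensity $w_\ell\rho\,dx\,du$.

Under $\mathbf Q$, there is no point before date $u$ with probability $Z(u)=\sum_\ell\pi_\ell e^{-u\omega_\ell}$. Let $\mathbf Q_u$ be the law conditioned on this event. Let $\mathbf N_u$ be the finite measure that gives $(\ell,x)$ the weight
$$\pi_\ell\,e^{-u\omega_\ell}w_\ell(x)\rho(x)\,dx,$$
places a point at $(x,u)$, and adds a Poisson process of intensity $w_\ell\rho$ after date $u$. Its mass is $-Z'(u)$. Since $Z$ is log-convex, $-Z'/Z\le-Z'(0)=\bar\omega$. Hence
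$$\mathbf S_u=\frac{\mathbf N_u}{\bar\omega Z(u)}+\Big(1+\frac{Z'(u)}{\bar\omega Z(u)}\Big)\mathbf Q_u$$
is a probability measure, and $\mathbf S_u\ge\mathbf N_u/\bar\omega$.

\begin{algo}{Update of a box, from a Poisson process of intensity $\rho\,dx\,du$}
\item Find the earliest point $(x,u)$, and erase the others.
\item Draw $\ell$ with probabilities $\pi_\ell w_\ell(x)$, and a standard exponential variable $\cE$.
\item If $\cE/\omega_\ell>u$, return $\ell$, the point $(x,u)$, and a new Poisson process of intensity $w_\ell\rho$ whose first date is $\cE/\omega_\ell$.
\item Otherwise return a sample of the normalized measure $\mathbf S_u-\mathbf N_u/\bar\omega$.
\end{algo}

\begin{lem}\label{box}
The output has law $\mathbf Q$, and it has no point before date $u$.
\end{lem}
\begin{proof}
The second claim is clear. The date $u$ is exponential with rate $\bar\omega$, and $x$ is independent of it with density $\rho/\bar\omega$. Given $u$, Step 3 therefore produces the sub-probability $\mathbf N_u/\bar\omega$, and the output has law $\mathbf S_u$.

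Decomposing $\mathbf Q$ according to its first date gives $Z(u)\mathbf Q_u=\int_u^\infty\mathbf N_v\,dv$. It follows that
$$\frac d{du}\big(e^{-\bar\omega u}\mathbf Q_u\big)=-\bar\omega e^{-\bar\omega u}\mathbf S_u.$$
Integrating, we get $\int_0^\infty\bar\omega e^{-\bar\omega u}\mathbf S_u\,du=\mathbf Q_0=\mathbf Q$.
\end{proof}

\subsection{The chain and its marks}

We define all the sweeps on one probability space. Let $\eta_0$ be a Poisson process of intensity $dx\,du$. When a point $(x,u)$ is created, it receives independent \emph{marks} $(\ell_t,\cE_t)_{t\ge1}$. Here $\ell_t$ has the law of the label of $R_t(x)$ biased by $w_t(x)$, and $\cE_t$ is standard exponential.

We obtain the labels of sweep $t$ and the process $\eta_t$ by updating every box of $\cP_t$, with $\rho=\rho_{t-1}$. In Step 2 we use the mark of index $t$ of the earliest point. A point kept in Step 3 retains its marks. The marks of index $t$ play no role before sweep $t$. So Lemma \ref{box} shows by induction that the labels have their product law and that
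\begin{equation}\label{cox}
\text{given the labels up to sweep }t,\quad\eta_t\text{ is Poisson with intensity }\rho_t\,dx\,du.
\end{equation}

The algorithm draws variables only when it needs them, and it stores them. The output of a box consists of at most two explicit points and of one Poisson list per pixel. Suppose that the ancestors of $R\in\cP_t$ have been updated. Then the earliest point of $R$ is found by looking at each pixel of its parents. Given the mark of that point, the update costs $e^{o(t)}$, because all the weights in it are finite sums.

We draw the marks of a point by blocks $(n,2n]$, for $n=n_1,2n_1,4n_1,\dots$, where $n_1$ is a large constant. The first $n_1$ marks are drawn directly. Let $W_t$ be the product of the factors at $x$ given by $\ell_{n+1},\dots,\ell_t$. Call the block \emph{bad} if, for some $t\in(n,2n]$,
$$W_t>e^{(\beta-4\eps)(t-n)+\eps n}\qquad\text{or}\qquad\cE_t<e^{-\eps n}.$$

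Consider the following proposal law. Choose $t$ uniformly in the block. With equal probabilities, either tilt by $W_t^{p-1}$ or condition on $\cE_t<e^{-\eps n}$. Since $\E W_t^{p-1}=\E(\rho_t(x)/\rho_n(x))^p$, the density of this proposal is at least $e^{(p-1)\eps n}/(Cn)$ on the bad event. So for $c_1$ small and $n_1$ large, Lemma \ref{rare} applies with flag probability $1-\exp(e^{-2c_1n}-e^{-c_1n})$.

With this choice, no block beyond $n$ is flagged with probability $\exp(-e^{-c_1n})$. The last flagged block of a point is thus drawn by inversion, and the earlier flags when needed. The proposal of a flagged block costs $e^{o(n)}$. Conditioning a block not to be bad takes a geometric number of draws, of mean at most $2$, each of cost $O(n^2)$. Given the positions, these numbers of draws are independent of the values obtained. By Minkowski's inequality they affect the cost bounds below only by constant factors.

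\subsection{Stopping the chain}

Fix $\lambda\ge1$, and call a point \emph{early} if its date is at most $\lambda$. By Lemma \ref{box}, a box with no early point before its update has none after it.

\begin{algo}{Exact simulation of the early points of the cascade}
\item List the early points of $\eta_0$.
\item For $t=1,2,\dots$, update the boxes of $\cP_t$ that contain an early point, after their ancestors. List the early points of $\eta_t$.
\item Whenever $t=n$ is the left end of a block and $n\ge C_1(1+\log\lambda)$, stop if:
\begin{enumerate}
\item every early point $(x,u)$ satisfies $\rho_n(x)\le e^{(\beta-4\eps)n}$;
\item no two early points are within distance $3a_n$ in the supremum norm;
\item no early point has a flagged block beyond $n$.
\end{enumerate}
\end{algo}

\begin{prop}\label{chain}
Let $C_1$ be large and $1<p'<p$. The algorithm stops at an almost surely finite sweep $\tau$. After $\tau$ the early points never change, and the labels of the boxes containing them are their marks. Given all the labels, $\widetilde\eta=\lim\eta_t$ is a Poisson process of intensity $\widetilde M(dx)du$. The cost has $L^{p'}$ norm $\lambda^{1+o(1)}$.
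\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that the test succeeds at $n$. We argue by induction on $t>n$. By (b), an early point $(x,u)$ is the only early point of $R_t(x)$, so its own mark is proposed. By (c) none of its blocks beyond $n$ is bad. The left ends of the blocks that meet $(n,t]$ sum to at most $2t$. With (a), the proposed density at $x$ is therefore at most $e^{(\beta-2\eps)t}$. We also have $\cE_t\ge e^{-\eps t}$.

The bound \eqref{osc} holds for the proposed label, so $\omega_\ell\le Ce^{-2\eps t+Ct^{5/6}}$. Hence
$$\cE_t/\omega_\ell\ge ce^{\eps t-Ct^{5/6}}>\lambda$$
if $C_1$ is large. The mark is accepted, the point is kept, and no early point is created.

\emph{Step 2.} By \eqref{cox} and \eqref{mom}, the mean number of points that violate (a) is
$$\lambda\int_D\E\big[\rho_n(x);\,\rho_n(x)>e^{(\beta-4\eps)n}\big]dx\le C\lambda e^{-(p-1)\eps n}.$$
The mean number of pairs that satisfy (a) and violate (b) is at most $C\lambda^2a_n^de^{(\beta-4\eps)n}\le C\lambda^2e^{-4\eps n}$. The flags beyond $n$ are independent of the first $n$ sweeps, so (c) fails with probability at most $\lambda e^{-c_1n}$. At every test time we thus have
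\begin{equation}\label{tail}
\P(\tau>n)\le C\lambda^2e^{-cn}.
\end{equation}
So $\tau<\infty$, and $\widetilde\eta$ exists. To identify its law, multiply the Laplace functional in \eqref{cox} by a bounded function of finitely many labels, and let $t\to\infty$.

\emph{Step 3.} Let $N_t$ be the number of early points of $\eta_t$. By \eqref{cox} and Lemma \ref{casc}, $\|N_t\|_p\le C\lambda$. A box of sweep $t$ has $O(t)$ ancestors. Condition (b) is checked at cost $O(n)$ per point, by storing the points in a dyadic tree. The work up to sweep $n$ is therefore at most $e^{o(n)}\sum_{t\le n}(1+N_t)$.

By H\"older's inequality, the $L^{p'}$ norm of the cost is at most
$$\lambda\sum_ne^{o(n)}\,\P(\tau\ge n)^{1/p'-1/p},$$
where $n$ runs over the test times. The terms with $n\le C(1+\log\lambda)$ sum to $\lambda^{o(1)}$. By \eqref{tail} the others have a bounded sum, if $C$ is large.
\end{proof}

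\subsection{From the cascade to the chaos}

\begin{proof}[Proof of Theorem \ref{t1}]
Draw the flagged Gaussian variables and an independent standard Gaussian vector $V$. The field
$$X^*=X+(V-X(\varphi))\cdot K\varphi$$
has the law of $X$, and $X^*(\varphi)=V$. Its chaos is $e^{H^*}\widetilde M$, with $H^*=H+\gamma(V-X(\varphi))\cdot K\varphi$. By \eqref{psi} we have $|X(\varphi)|\le C\Gamma$. Hence $|H^*|\le\Gamma^*:=C(\Gamma+|V|)$.

We return $V$. At stage $\lambda$ we list the points of $\widetilde\eta$ up to date $\lambda e^{\Gamma^*}$. We keep $(x,u)$ if its own uniform variable is below $e^{H^*(x)-\Gamma^*}$, and we give it the date $ue^{-\Gamma^*}$. The variables $\hat\xi_{R,j}$ are drawn on demand given the labels, independently of the points. So, given $X^*$, the kept points are Poisson with intensity $e^{H^*}\widetilde M(dx)du$. All the stages use the same stored variables.

It remains to decide the comparisons. We do so from approximations with known error bounds, as in the series method of \cite{De}.

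For $k\ge\Gamma$, keep the terms with $t,j\le k$ in \eqref{H}. By \eqref{psi} and \eqref{logw}, the error is $O(k^{-9})$. The labels of the boxes $R_t(x)$ are already stored for $t\le\tau$. For $t>\tau$ they are marks from unflagged blocks. So the cost is $O(k^4)$.

For $k\ge e^{C\Gamma}$, keep in $X(\varphi_i)$ the terms with $j\le k$ and $a_t^d\ge1/k$. Since
$$\Big|\int\psi_{R,j}\varphi_i\Big|\le Ca_t^d\min(j^{-70},a_t^{70d}),$$
the error is $O(k^{-60})$. We integrate the kept terms by a Riemann sum with about $k^2$ nodes. The integrand is compactly supported, and its derivatives of order $r$ are $O(k^{73})$. By the Poisson summation formula the quadrature error is $O(k^{73-140})$. The cost is $O(k^6)$, including the update of all the boxes involved.

An accuracy $\delta$ on $H^*(x)$ thus costs at most $C(e^{C\Gamma}+\delta^{-4/9})$. It leaves the comparison undecided with probability $O(\delta)$. We halve $\delta$ until the comparison is decided. Since $8/9<1$, the cost per point has conditional $L^2$ norm at most $e^{C\Gamma}$.

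By Proposition \ref{chain}, given the flagged variables and $V$, the total cost has $L^{p'}$ norm at most $e^{C\Gamma^*}\lambda^{1+o(1)}$. We conclude because $\Gamma^*$ has all exponential moments.
\end{proof}

\begin{rem}\label{frozen}
Take $\varphi$ empty, and prescribe the flagged Gaussian variables and the labels of the first $n$ sweeps. We can sample $\eta$ conditionally on these data. To do so, run the chain with $w_1,\dots,w_n$ replaced by $1$, and add $\log\rho_n$ to $H$. The bounds \eqref{osc} and \eqref{mom} still hold, uniformly in $n$. The cost has $L^{p'}$ norm at most $e^{C(n^2+\Gamma)}\lambda^2$. All the labels up to any sweep $t$ can be read from the same run, at cost $e^{Ct}$.
\end{rem}

\section{Exact simulation of the masses}\label{s5}
\subsection{Extraction of a lognormal factor}

Choose explicit functions $\phi_j\in C_c^\infty(U)$ with disjoint supports, such that $\phi_j=1$ on the support of $f_j$. For small $\sigma>0$, the kernel
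$$K'=K-(\sigma/\gamma)^2\sum_j\phi_j\otimes\phi_j$$
satisfies our assumptions. If $M'$ is its chaos, we may write $M(f_j)=e^{\sigma\zeta_j-\sigma^2/2}M'(f_j)$, with standard Gaussian variables $\zeta_j$ independent of each other and of $M'$.

We drop the primes. It is now enough to sample
\begin{equation}\label{target}
(\log\mu_j+\sigma\zeta_j)_{j\le m},\qquad\mu_j=M(f_j).
\end{equation}
Thinning $\eta$ by the $f_j$ gives Poisson processes on the half-line with rates $\mu_j$. They are independent given $M$.

\subsection{A Gaussian variable from a Poisson process}

Consider a Poisson process of unknown rate $\mu>0$, and a known number $\mu_0\in(0,1]$. A \emph{query} is an experiment on a fresh stretch of the process, with its own auxiliary randomness. Its answer is a nonnegative integer. The \emph{size} $S$ of a list of answered queries is their number plus the sum of the answers.

\begin{lem}\label{gauss}
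There is a procedure that uses the process only through queries and has the following properties, for every $q\ge1$.
\begin{enumerate}
\item[(i)] If $\mu\ge\mu_0$, it returns a $\mathcal N(\log\mu,\sigma^2)$ variable, and $\|S\|_q\le C_q(1+|\log\mu|+|\log\mu_0|)$.
\item[(ii)] For any $\mu$, a given list of its queries receives given possible answers, of size $S$, with probability at least $\exp(-C(1+S+|\log\mu|+|\log\mu_0|)^2)$.
\item[(iii)] For any $\mu$, the answer to a query has $L^q$ norm at most $C_q(1+|\log\mu|)$. The length of its stretch has $L^q$ norm at most $C_q(1+1/\mu)$, and its mean cost is at most $C(1+\mu)$. The other work is polynomial in $S$, up to a term of bounded mean.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h=\sigma^2$ and $\theta=\log\mu$. Write the target as $y+hJ$, with $y\in[0,h)$ and $J\in\Z$.

\emph{Step 1: the fractional part.} The density of $y$ is $\vartheta(y-\theta)/h$, where
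$$\vartheta(v)=1+2\sum_{k\ge1}e^{-2\pi^2k^2/h}\cos(2\pi kv/h)$$
has a positive minimum. Let $T$ be the next waiting time of the process and $\cE$ an independent standard exponential variable. Then $\log(\cE/T)-\theta$ is logistic, with characteristic function $z\mapsto\pi z/\sinh(\pi z)$.

Divide the $k$-th coefficient of $\vartheta$ by the value of this function at $2\pi k/h$. We get a rapidly convergent series $\vartheta^*$, bounded by a constant $B$, such that
$$\E\,\vartheta^*\big(y-\log(\cE/T)\big)=\vartheta(y-\theta).$$
A query of the first type compares a uniform variable with $\frac12-\vartheta^*(y-\log(\cE/T))/(4B)$, using partial sums. It is a coin of parameter
$$\tfrac12-\vartheta(y-\theta)/(4B)\in[\tfrac14,\tfrac12-c].$$
We propose $y$ uniformly, double this coin by \cite{NP}, and reject on heads. The accepted $y$ has the required law.

\emph{Step 2: the integer part.} Given $y$, the probability of $J=j$ is proportional to $z^je^{-hj^2/2}$, with $z=\mu e^{-y}$. Jacobi's triple product reads
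$$\sum_{j\in\Z}z^je^{-hj^2/2}=\prod_{k\ge1}(1-e^{-hk})(1+ze^{-h(k-1/2)})(1+z^{-1}e^{-h(k-1/2)}).$$
As observed in \cite{Ke}, it shows that $J=J^+-J^-$. Here $J^+$ and $J^-$ are independent sums of independent coins, with respective parameters
$$\frac{\mu u_k}{1+\mu u_k},\quad u_k=e^{-y-h(k-1/2)},\qquad\text{and}\qquad\frac{v_k}{\mu+v_k},\quad v_k=e^{y-h(k-1/2)}.$$

A single query of the second type returns $J^+$. Its $k$-th coin tells whether an interval of length $u_k\cE_k$ contains a point, where the $\cE_k$ are standard exponential. We flag the finitely many $k$ with $\cE_k>k$ and draw those $\cE_k$. We then reserve consecutive slots of lengths $u_k\max(k,\cE_k)$. Their total length is explicit and has all moments. We list the points in these slots, and we draw the remaining $\cE_k$ only for the occupied ones.

A query of the third type tells whether an exponential clock of rate $v$ rings before the next point. It is a $v/(\mu+v)$-coin. We use it directly for the $O(1+|\log\mu_0|)$ indices with $v_k>\mu_0/4$.

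We flag the other indices with probabilities $2v_k/\mu_0$. A flagged index needs a coin of parameter
$$\frac{\mu_0}{2(\mu+v_k)}=\frac P{1-P}=\sum_{i\ge1}2^{-i}(2P)^i,\qquad P=\frac{\mu_0/2}{\mu+v_k+\mu_0/2}.$$
A $P$-coin is obtained by thinning a query with $v=v_k+\mu_0/2$. If $\mu\ge\mu_0$ then $P\le1/3$, so we can double it. We draw $i$ with probability $2^{-i}$ and ask that $i$ doubled coins all show heads.

\emph{Step 3: the bounds.} The numbers of proposals, flags and tosses above have exponential tails. Moreover $J^+$ is at most $C(1+|\theta|)$ plus a sum of independent coins of bounded total mean. This gives (i) and (iii).

Queries of the third type have $\mu_0/4\le v\le e^h$. So each binary answer has probability at least $\exp(-C(1+|\theta|+|\log\mu_0|))$. Finally,
$$\P(J^+=j)\ge\prod_{k\le j}\mu u_k\Big/\prod_{k\ge1}(1+\mu u_k)\ge e^{-C(1+j+|\theta|)^2}.$$
This proves (ii).
\end{proof}

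\begin{rem}\label{need}
The lower bound $\mu_0$ cannot be omitted, for a reason known from \cite{KO}. Suppose that a procedure reads a finite stretch of the process, and that an outcome has positive probability for $\mu=1$. The likelihood ratio shows that its probability is at least $c\mu^k$ as $\mu\to0$, for some $k$. Gaussian probabilities decay faster than this. So we need a bound on $\mu_j$ that holds with certainty.
\end{rem}

\subsection{A lower bound for the masses}

Fix dyadic cubes $Q_j$ on which $f_j\ge c$, and a large constant $s_0$. For $t\ge s\ge s_0$ put $\rho_{s,t}=\rho_t/\rho_s$ and
$$\Psi_{j,t}=\frac1{|Q_j|}\int_{Q_j}\Big(\rho_{s,t}(x)-\frac{\rho_{s,t}(x)^p}{2\,\E\rho_{s,t}(x)^p}\Big)_+dx,\qquad z_t=\frac{1+e^{-\eps t}}4.$$
Note that $\Psi_{j,s}=1/2$. Let $F_s$ be the first $t$ such that $\Psi_{j,t}<z_t$ for some $j$. We call it the \emph{failure time}. Since $|Q_j|\Psi_{j,t}\le\int_{Q_j}\rho_{s,t}$, Lemma \ref{casc} gives
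\begin{equation}\label{low}
F_s=\infty\quad\Longrightarrow\quad\mu_j\ge e^{-C_2s^2-\Gamma}\ \text{ for all }j.
\end{equation}
Let $\mathcal F_t$ be generated by the labels up to sweep $t$, and put $q_t=\exp(-e^{\eps t})$.

\begin{lem}\label{fail}
Let $s_0$ be large and $t>s$. Given $\mathcal F_{t-1}$, on $\{F_s\ge t\}$, there is a law for the labels of sweep $t$ whose density $L_t$ is at least $1/q_t$ on $\{F_s=t\}$. Sampling this law and evaluating $L_t$ cost at most $e^{Ct}$. In particular $\P(F_s=t\mid\mathcal F_{t-1})\le q_t$.
\end{lem}

\begin{proof}
The expression inside the positive part is a martingale in $t$. Hence
$$\E[\Psi_{j,t}\mid\mathcal F_{t-1}]\ge\Psi_{j,t-1}\ge z_{t-1}.$$
That expression is positive only if $\rho_{s,t}^{p-1}<2\E\rho_{s,t}^p$. By \eqref{mom} it is therefore at most $Ce^{(\beta-5\eps)t}$. Given $\mathcal F_{t-1}$, the boxes of $\cP_t$ thus contribute independent amounts in $[0,Ce^{-5\eps t}]$ to $\Psi_{j,t}$.

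Take $\varkappa=e^{3\eps t}$. Applying $e^{-v}\le1-v+v^2/2$ to each box gives
$$\E[e^{-\varkappa\Psi_{j,t}}\mid\mathcal F_{t-1}]\le\exp\big(-\varkappa z_{t-1}(1-Ce^{-2\eps t})\big).$$
On $\{\Psi_{j,t}<z_t\}$, the law tilted by $e^{-\varkappa\Psi_{j,t}}$ therefore has density at least
$$\exp(ce^{2\eps t}-Ce^{\eps t})\ge m/q_t.$$
This tilted law is an explicit product over the boxes. We take the uniform mixture over $j$.
\end{proof}

We enlarge $s_0$ so that $q_{t+1}\le q_t/2\le1/8$ for $t\ge s_0$. Given $\mathcal F_n$ with $n\ge s$ and $F_s>n$, define the routine $\textsc{Fail}(s,n)$ as follows.
\begin{list}{--}{}
\item Choose $t>n$ with probability $q_t/q_n$, by thinning a geometric variable. With the remaining probability, return nothing.
\item Draw the labels of sweeps $n+1,\dots,t-1$ from their product law. If $F_s<t$, return nothing.
\item Draw sweep $t$ as in Lemma \ref{fail}. Return all these labels with probability $\1_{F_s=t}/(q_tL_t)$, and nothing otherwise.
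\end{list}
As in Lemma \ref{rare}, the returned labels have the sub-probability law
\begin{equation}\label{faillaw}
q_n^{-1}\,\P(\text{labels up to }F_s\in\cdot\,,\ F_s<\infty\mid\mathcal F_n).
\end{equation}

\subsection{The algorithm}

The event $\{F_s=\infty\}$ cannot be observed in finite time. We compute as if it held, and then we reject with the exact posterior probability that it does not.

\begin{algo}{Exact simulation of the vector \eqref{target}}
\item Draw the flagged Gaussian variables. Set $s=s_0$ and draw the labels up to sweep $s$.
\item With probability $q_s$, call $\textsc{Fail}(s,s)$. If it returns labels up to sweep $t$, adopt them, set $s=t$, and repeat this step. Otherwise set $\mu_0=e^{-C_2s^2-\Gamma}$.
\item Start a new simulation of $\eta$ given these data (Remark \ref{frozen}), and run Lemma \ref{gauss} for each $j$. After each query, let $S$ be the total size so far, and let $n\ge s$ be the least integer with $e^{\eps n/4}\ge S+\Gamma$. Read all the labels up to sweep $n$. If $F_s\le n$, restart Step 3.
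\item When the $m$ procedures have stopped, toss a coin whose parameter is the probability of $\{F_s<\infty\}$ given $\mathcal F_n$ and the answers. On heads, restart Step 3. On tails, return the $m$ outputs.
\end{algo}

In the next lemma, probabilities are conditional on the results of Steps 1 and 2.

\begin{lem}\label{post}
If $s_0$ is large, the coin of Step 4 can be tossed at bounded mean cost.
\end{lem}

\begin{proof}
Let $\Lambda(\mu)$ be the probability that the recorded queries receive the recorded answers when the rates are $\mu=(\mu_j)$. The record determines $n$. The queries are chosen from the earlier answers and from internal randomness that is independent of the field. So by Bayes' formula the required parameter is $\alpha'/\alpha$, where
$$\alpha=\E[\Lambda(\mu)\mid\mathcal F_n],\qquad\alpha'=\E[\Lambda(\mu)\1_{F_s<\infty}\mid\mathcal F_n],$$
the record being held fixed. This remains true if we also condition on the internal randomness, and hence on the outputs.

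We get an $\alpha$-coin by starting an independent simulation given $\mathcal F_n$, asking the recorded queries, and checking whether all the answers agree. By \eqref{faillaw}, we get an $(\alpha'/q_n)$-coin by first calling $\textsc{Fail}(s,n)$. If nothing is returned, the coin shows tails. Otherwise we make the same check given the returned labels.

Given $\mathcal F_t$, apply \eqref{low} and Lemma \ref{fail} with every starting sweep beyond $t$. This shows that
\begin{equation}\label{neg}
\E[\mu_j^{-q}\mid\mathcal F_t]\le e^{C_q(t^2+\Gamma)},\qquad q\ge1,\ t\ge s_0.
\end{equation}
By Lemma \ref{gauss}(iii), the stretch used in a check therefore has all moments. We split according to its dyadic order of magnitude, and we use Remark \ref{frozen} with H\"older's inequality. A check given $\mathcal F_t$, $t\ge n$, then has mean cost at most $e^{C(t^2+\Gamma)}$. Summing against $q_t/q_n$, we see that both coins have mean cost at most $e^{C(n^2+\Gamma)}$.

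Next we bound $\alpha$ from below. Given $\mathcal F_n$, Lemma \ref{fail} and Markov's inequality show that, with probability at least $1/2$, all the $\mu_j$ lie in $[\mu_0,4me^{Cn^2+\Gamma}]$. Since $S+\Gamma\le e^{\eps n/4}$, Lemma \ref{gauss}(ii) gives
$$\alpha\ge2a,\qquad a:=\exp(-C_3e^{\eps n/2}),$$
where $C_3$ does not depend on $s_0$.

We can now produce an $(a/\alpha)$-coin. With probability $a$, answer heads. Otherwise toss a $(1-\alpha)/(1-a)$-coin, answer tails if it shows tails, and start again if it shows heads. The probability of answering heads is $a\sum_i(1-\alpha)^i=a/\alpha$. Since $(1-\alpha)/(1-a)\le1-a$, the factory of \cite{Hu} applies. On average $O(a^{-2})$ coins of parameter $\alpha$ are used.

Take $s_0$ so large that $q_n\le a$ for all $n\ge s_0$, and write
$$\frac{\alpha'}\alpha=\frac{q_n}a\cdot\frac{\alpha'}{q_n}\cdot\frac a\alpha.$$
We toss the last two coins only if the first shows heads. The mean cost is at most $C+Cq_na^{-3}e^{C(n^2+\Gamma)}$. This is bounded, because $q_n=\exp(-e^{\eps n})$ and $\Gamma\le e^{\eps n/4}$.
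\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Exactness.} By \eqref{faillaw}, each pass through Step 2 draws the labels up to $F_s$ on the event $\{F_s<\infty\}$, with their true sub-probability law. The labels after a finite failure time are fresh. Consequently, if the labels that remain after Step 2 are drawn from $\P(\cdot\mid F_s=\infty)$, the whole family has its product law.

Condition on Steps 1 and 2, and consider one attempt at Steps 3 and 4, with outputs $Y$. By the choice of the coin in Step 4, the returned value has the sub-probability law $\P(Y\in\cdot\,,F_s=\infty)$. On that event, \eqref{low} and Lemma \ref{gauss}(i) show that, given the field, the $Y_j$ are independent $\mathcal N(\log\mu_j,\sigma^2)$ variables. So the algorithm returns \eqref{target}. Each attempt succeeds with probability at least $1-q_s\ge1/2$.

\emph{Cost.} Step 2 has mean cost at most $C\sum_ttq_te^{Ct}<\infty$. It ends with $s=t>s_0$ with probability at most $tq_t$. Hence $s^2+\Gamma$ has all exponential moments.

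Given Steps 1 and 2, call a variable \emph{moderate} if its $L^q$ norm is at most $e^{C_q(s^2+\Gamma)}$ for every $q$. By \eqref{neg} and Lemma \ref{casc}, $1/\mu_j$ and $|\log\mu_j|$ are moderate.

The final size $S$ of an attempt is also moderate. On $\{F_s=\infty\}$ this is Lemma \ref{gauss}(i). The event $\{F_s=t\}$ has probability at most $q_t$, and on it the size before the last query is at most $e^{\eps t/4}$. The last answer is controlled by Lemma \ref{gauss}(iii).

It follows that $e^n$ and the total length of the stretches are moderate. We also have $\|\mu_j\|_p\le e^{C(s^2+\Gamma)}$. By Remark \ref{frozen}, Lemma \ref{gauss}(iii) and H\"older's inequality, Step 3 has conditional mean cost at most $e^{C(s^2+\Gamma)}$. Step 4 has bounded mean cost by Lemma \ref{post}. There are at most two attempts on average, and $e^{C(s^2+\Gamma)}$ is integrable.
\end{proof}

\section{Examples}\label{s6}

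\noindent\textbf{Example 1.} Let $d=2$, and let $X$ be the Dirichlet free field of the disc of radius $2$:
$$K(x,y)=\log\frac{|4-x\bar y|}{2|x-y|}.$$
The assumptions hold on a smaller disc $U$, because $\langle f,Kf\rangle$ is a multiple of the squared $H^{-1}$ norm of $f$ in the disc. Up to a smooth deterministic density, $M$ is the Liouville measure of \cite{DS} on $D$. For every $\gamma<2$, we can therefore draw exactly its Poisson points and the quantum area of any square in $D$.

\medskip\noindent\textbf{Example 2.} For $0\le f\le1$ and $\lambda>0$, the field with exponential interaction has law
$$\frac{e^{-\lambda M(f)}}{\E e^{-\lambda M(f)}}\,\P(dX).$$
With the kernel of Example 1, this is the model of \cite{HK}, with Dirichlet boundary conditions in place of a mass. Run Theorem \ref{t1}, thin the points by $f$, and accept $X(\varphi)$ if no point of date at most $\lambda$ remains. Given $X$, this happens with probability $e^{-\lambda M(f)}$. By Jensen's inequality the acceptance rate is at least $e^{-\lambda}$. So the marginals $X(\varphi)$ of the interacting continuum field are sampled exactly, at finite mean cost, for all $\gamma<2$.

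\medskip\noindent\textbf{Example 3.} Let $d=1$ and $K(x,y)=\log(T/|x-y|)$ with $T>1$. Condition \eqref{nondeg} holds on an interval $U$ of length less than $T$, since the Fourier transform of $\log_+(T/|\cdot|)$ is comparable to $(1+|\cdot|)^{-1}$. The multifractal random walk of \cite{BM} is an independent Brownian motion evaluated at $M([0,t])$. Theorem \ref{t2} gives its value at a fixed time $t\le1$, and its joint increments over separated intervals, for all $\gamma^2<2$.

\section{Discussion and concluding remarks}\label{s7}
\subsection{An open problem: sets that touch}

Theorem \ref{t1} gives the exact joint law of the numbers of points in any sets. For the masses themselves we needed separated supports, in order to extract one independent lognormal factor for each function. The indicator of a cube does not belong to $H^{d/2}$, so this extraction is not available for adjacent cubes. Gaussian directions supported inside each cube still smooth the joint law, but they no longer act by multiplication. We do not have a substitute for Lemma \ref{gauss} in that situation.

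\subsection{Concluding remarks}

We have shown that subcritical chaos can be sampled without a cutoff. In particular, if $\Phi(M(f))$ has finite variance, its mean can be estimated without bias, with root mean square error $\delta$, at mean cost $O(\delta^{-2})$. This exponent does not depend on $\gamma$ or $d$.

The constants in our construction are very large, and we have made no numerical experiments. A practical version would need a more economical cascade. It would also be useful to weaken the smoothness of $g$, which at present excludes the massive free field.

Finally, the stopping test relies on the exponential decay of the local mass around a typical point. This decay is lost at $\gamma^2=2d$, and the exact simulation of critical chaos at finite mean cost remains open.

\end{document}
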